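# Flipping jumps: a short proof of weak uniqueness for stable SDEs with critical Hölder drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao proved that $dX=b(X)\,dt+dZ$ is weakly well posed when $Z$ is a symmetric $\alpha$-stable process, $0<\alpha<1$, satisfying a cone condition, and $b$ is bounded with small local $(1-\alpha)$-Hölder seminorm. We give a short, elementary proof. Given any weak solution, we change the signs of finitely many jumps of its noise in each bounded time interval. This preserves the law of the noise and keeps the solution of a mollified equation close to the given solution. The proof does not need the cone condition, and a small variation removes symmetry as well.

## 1. Introduction

Let $0<\alpha<1$, let $\Sigma$ be a finite measure on $\mathbb S^{d-1}$, and let $Z$ be an $\alpha$-stable process in $\mathbb R^d$ with Lévy measure

$$
\mu(A)=\int_{\mathbb S^{d-1}}\int_0^\infty \mathbf 1_A(r\omega)\,\frac{dr}{r^{1+\alpha}}\,\Sigma(d\omega).
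$$

Thus $\mu(rA)=r^{-\alpha}\mu(A)$ and $\int(1\wedge|z|)\,\mu(dz)<\infty$. We take $Z_t=\sum_{s\le t}\Delta Z_s$, an absolutely convergent sum; a linear term in $Z$ can be absorbed into the drift below. We call $\mu$ *nondegenerate* if its support spans $\mathbb R^d$.

Consider the equation

$$
X_t=x_0+\int_0^t b(X_s)\,ds+Z_t. \tag{1}
$$

A *weak solution* is a pair $(X,Z)$ of adapted càdlàg processes satisfying (1) on a filtered probability space with the usual conditions, where $Z$ has the above law and is a Lévy process with respect to the filtration. Put

$$
[b]_*=\lim_{r\downarrow0}\ \sup_{0<|x-y|<r}\frac{|b(x)-b(y)|}{|x-y|^{1-\alpha}}.
$$

**Theorem.** *Let $\mu$ be nondegenerate. There is $\varepsilon_0=\varepsilon_0(\mu)>0$ such that, for every bounded $b:\mathbb R^d\to\mathbb R^d$ with $[b]_*<\varepsilon_0$ and every $x_0\in\mathbb R^d$, equation (1) has a weak solution, and this solution is unique in law.*

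### Previous results

For symmetric noise in dimension one and bounded $\beta$-Hölder drift, Tanaka, Tsuchiya and Watanabe [11] proved uniqueness when $\beta>1-\alpha$ and gave counterexamples when $\beta<1-\alpha$. Chen, Zhang and Zhao [1] proved weak well-posedness for $\beta>1-\alpha$ and nondegenerate noise in every dimension. The recent results [6, 12] also require $\beta>1-\alpha$.

The endpoint $\beta=1-\alpha$ is due to Zhao [14, Theorem 1.1]. He proved the theorem for symmetric $\mu$ satisfying the following condition, with $\kappa>0$ and a suitable angle $\theta<\pi/4$:

> **(H)** Every nonzero vector lies in a circular cone $\Gamma$ with vertex $0$ and apex angle $\theta$ such that $\int_{\Gamma\cap\{|z|<r\}}|z|^2\,\mu(dz)\ge\kappa r^{2-\alpha}$ for $0<r<1$.

Condition (H) implies nondegeneracy, because such a cone containing $v$ does not meet $v^\perp\setminus\{0\}$. So the theorem above contains Zhao's.

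To our knowledge, his is the only earlier proof at the endpoint. It uses the theory of Costantini and Kurtz [2] to obtain viscosity sub- and supersolutions of the resolvent equation. It then proves their decay at infinity, the equivalence of two notions of viscosity solution, and a comparison principle, for which it doubles the variables twice. It concludes with the uniqueness and localization theorems for martingale problems.

### What is new

The main contribution is the proof in Section 2, which establishes Zhao's theorem in full and uses none of that machinery. It also needs no heat kernel or Schauder estimates. Uniqueness follows from the strict concavity of $r\mapsto r^\gamma$ and the compensation formula for Poisson jumps.

Section 2 covers every symmetric nondegenerate $\mu$. This includes noise with independent coordinates, and so answers the second question in [14, Remark 1.4]. Section 3 removes symmetry. We do not address the first question there, which asks whether the smallness of $[b]_*$ is necessary.

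### Ideas taken from elsewhere

Changing the signs of jumps is a form of the reflection coupling of Lindvall and Rogers [9]. For couplings of Lévy noise by transformations of the jumps, see [7, 10, 13]. Coordinatewise reflection, switched off at small distances, appears for diffusions in Eberle [3]. The strategy of coupling an arbitrary weak solution to a regularized equation is that of Kulik and Scheutzow [5]. They change the law of the noise slightly, whereas we preserve it exactly. The test function $|x|^\gamma$ with $\alpha<\gamma<1$ is also the one in Zhao's comparison argument, which follows the method of Ishii and Lions [8].

## 2. Proof for symmetric noise

We use the compensation formula [4, Chapter II, §3]: if $H_s(z)$ is predictable and $\mathbb E\int_0^t\!\int|H_s(z)|\,\mu(dz)\,ds<\infty$, then

$$
\mathbb E\sum_{s\le t,\ \Delta Z_s\ne0}H_s(\Delta Z_s)=\mathbb E\int_0^t\!\!\int H_s(z)\,\mu(dz)\,ds. \tag{2}
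$$

In this section $\mu$ is symmetric and nondegenerate. Fix $\gamma\in(\alpha,1)$.

### Which jumps to flip

If one process jumps by $z$ and another by $-z$, their difference moves from $x$ to $x+2z$. The lemma selects jumps for which this decreases $\|x\|^\gamma$ on average.

**Lemma.** *There are a norm $\|\cdot\|$ on $\mathbb R^d$, constants $a,K>0$, and sets $F(x)=-F(x)$ for $x\neq0$, with $\mathbf 1_{F(x)}(z)$ jointly Borel, such that*

$$
a\|x\|\le\|z\|\quad\text{and}\quad\|2z\|\le\tfrac12\|x\|\qquad\text{for }z\in F(x), \tag{3}
$$

$$
\int_{F(x)}\big(\|x+2z\|^\gamma-\|x\|^\gamma\big)\,\mu(dz)\le-2K\|x\|^{\gamma-\alpha}. \tag{4}
$$

*Proof.* Choose a basis $e_1,\dots,e_d$ in the support of $\mu$, and set $\|\sum x_ie_i\|=\sum|x_i|$. Let $h=1/(4d)$. By strict concavity we can fix $\eta\in(0,h)$ with

$$
c:=2-(1+h+\eta)^\gamma-(1-h+\eta)^\gamma>0.
$$

Let $B_i=\{z:\|2z-he_i\|<\eta\}$. The support of $\mu$ is invariant under dilations, so $m:=\min_i\mu(B_i)>0$.

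Given $x$ with $r=\|x\|>0$, let $i$ be the first index with $|x_i|\ge r/d$, and put

$$
F(x)=rB_i\cup(-rB_i).
$$

This union is disjoint, and (3) holds with $a=(h-\eta)/2$. Since $|x_i|\ge rh$, the vectors $x\pm rhe_i$ have norms $r(1+h)$ and $r(1-h)$, in some order. The triangle inequality therefore gives

$$
\|x+2z\|^\gamma+\|x-2z\|^\gamma-2r^\gamma\le-cr^\gamma\qquad\text{for }z\in rB_i. \tag{5}
$$

Integrate over $rB_i$, which has measure at least $mr^{-\alpha}$. By the symmetry of $\mu$, this gives (4) with $K=cm/2$. ∎

### The mollified equation

Choose $C$ with $C^{-1}|x|\le\|x\|\le C|x|$, and set $\varepsilon_0=KC^{\alpha-2}$. Let $b$ be bounded with $[b]_*<\varepsilon_0$. Then there is $\rho_0>0$ such that

$$
\|b(x)-b(y)\|\le K\|x-y\|^{1-\alpha}\qquad\text{whenever }\|x-y\|\le\rho_0. \tag{6}
$$

In particular $b$ is uniformly continuous. For each $\delta>0$, mollification gives a Lipschitz function $b_\delta$ with

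$$
\sup\|b-b_\delta\|\le K\delta^{1-\alpha},\qquad \sup\|b_\delta\|\le\sup\|b\|. \tag{7}
$$

By Picard iteration, for each càdlàg path $w$ the equation $y_t=x_0+\int_0^tb_\delta(y_s)\,ds+w_t$ has a unique solution $y=\Phi_\delta(w)$, and the map $\Phi_\delta$ is measurable and nonanticipating. Let $Q_\delta$ be the law of $\Phi_\delta(Z)$. It depends only on $x_0$, $b_\delta$ and $\mu$.

### Uniqueness

Let $(X,Z)$ be any weak solution of (1). On the same probability space we construct a process $Y$ that has law $Q_\delta$ and stays close to $X$.

**Step 1: construction.** Put $G(x)=F(x)$ if $\|x\|\ge2\delta$, and $G(x)=\varnothing$ otherwise. Define

$$
\widetilde Z_t=Z_t-\sum_{s\le t}2\Delta Z_s\,\mathbf 1_{G(D_{s-})}(\Delta Z_s),\qquad Y=\Phi_\delta(\widetilde Z),\qquad D=X-Y. \tag{8}
$$

This is an explicit recursion. By (3), only jumps of norm at least $2a\delta$ can be flipped, and these occur at stopping times $\sigma_1<\sigma_2<\cdots$ tending to infinity. Once the signs at $\sigma_1,\dots,\sigma_{k-1}$ are fixed, $\widetilde Z$ and $Y$ are determined on $[0,\sigma_k)$. Then $D_{\sigma_k-}$ and $\Delta Z_{\sigma_k}$ determine the sign at $\sigma_k$. The resulting processes are adapted and càdlàg.

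**Step 2: $Y$ has law $Q_\delta$.** We have $\Delta\widetilde Z_s=\varphi_s(\Delta Z_s)$, where $\varphi_s(z)=-z$ on $G(D_{s-})$ and $\varphi_s(z)=z$ elsewhere. The map $\varphi_s$ is predictable. It preserves $\mu$, because $\mu$ and $G(D_{s-})$ are symmetric.

Let $s\mapsto\xi_s\in\mathbb R^d$ be a deterministic step function, and put $U_t=\exp\big(i\sum_{s\le t}\xi_s\cdot\Delta\widetilde Z_s\big)$. Then

$$
U_t=1+\sum_{s\le t}U_{s-}\big(e^{i\xi_s\cdot\varphi_s(\Delta Z_s)}-1\big).
$$

Write $\psi(\xi)=\int(e^{i\xi\cdot z}-1)\,\mu(dz)$, an absolutely convergent integral. By (2) and the invariance of $\mu$,

$$
\mathbb EU_t=1+\int_0^t\psi(\xi_s)\,\mathbb EU_s\,ds,\qquad\text{so}\qquad \mathbb EU_t=\exp\int_0^t\psi(\xi_s)\,ds.
$$

These are the characteristic functions of the finite-dimensional distributions of $Z$. Hence $\widetilde Z$ has the law of $Z$, and $Y$ has law $Q_\delta$.

**Step 3: $Y$ is close to $X$.** Fix $T>0$ and $\rho\in(0,\rho_0]$, and put

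$$
\tau=\inf\{t:\|D_t\|>\rho\},\qquad R_t=\max(\|D_t\|,\delta).
$$

Between flips the two noises cancel, so $D$ is Lipschitz with derivative $b(X_t)-b_\delta(Y_t)$ almost everywhere. For $t<\tau$, (6) and (7) bound the norm of this derivative by $2KR_t^{1-\alpha}$. Thus $R^\gamma$ is absolutely continuous between flips, and

$$
\frac{d}{dt}R_t^\gamma\le2KR_t^{\gamma-\alpha}\qquad\text{for a.e. }t<\tau.
$$

When a jump $z$ is flipped, $D$ moves from a point $x$ with $\|x\|\ge2\delta$ to $x+2z$, and $\|x+2z\|\ge\delta$ by (3). So $R=\|D\|$ both before and after the flip. Since $R_0=\delta$, we obtain

$$
R_{T\wedge\tau}^\gamma\le\delta^\gamma+2K\int_0^{T\wedge\tau}R_t^{\gamma-\alpha}\,dt+\sum_{s\le T\wedge\tau}\big(\|D_{s-}+2\Delta Z_s\|^\gamma-\|D_{s-}\|^\gamma\big)\mathbf 1_{G(D_{s-})}(\Delta Z_s).
$$

The summands are bounded, because $\|D_{s-}\|\le\rho$ for $s\le\tau$, and they vanish when $\|\Delta Z_s\|<2a\delta$. Hence (2) applies. By (4), the expectation of the sum is at most

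$$
-2K\,\mathbb E\int_0^{T\wedge\tau}R_t^{\gamma-\alpha}\,\mathbf 1_{\{R_t\ge2\delta\}}\,dt.
$$

This cancels the drift term except where $R_t<2\delta$. Therefore

$$
\mathbb ER_{T\wedge\tau}^\gamma\le\delta^\gamma+2KT(2\delta)^{\gamma-\alpha}.
$$

On $\{\tau\le T\}$ we have $R_\tau\ge\rho$ by right-continuity, so

$$
\mathbb P\Big(\sup_{t\le T}\|X_t-Y_t\|>\rho\Big)\le\frac{\delta^\gamma+2KT(2\delta)^{\gamma-\alpha}}{\rho^\gamma}. \tag{9}
$$

Since $\gamma>\alpha$, the right side tends to $0$ as $\delta\downarrow0$. The finite-dimensional distributions of $X$ are thus the limits of those of $Q_\delta$, which do not depend on the chosen solution. So the law of $X$ is unique. By (1), $Z$ is a function of $X$, so the law of $(X,Z)$ is unique too.

### Existence

This is the usual compactness argument. By (7), the paths $A^\delta=\Phi_\delta(Z)-x_0-Z$ start at $0$ and have a common Lipschitz constant. Hence the laws of $(A^\delta,Z)$ are tight on the product of $C([0,\infty);\mathbb R^d)$ and the Skorokhod space. Let $(A,Z')$ be a limit in law along a sequence $\delta\downarrow0$.

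The process $Z'$ has the law of $Z$. It has no fixed jump times, so the finite-dimensional distributions of the pairs converge. Consequently the increments of $Z'$ after time $s$ are independent of $(A_u,Z'_u)_{u\le s}$, and $Z'$ is a Lévy process for the usual augmentation of the filtration of $(A,Z')$.

For each $t$, the functional

$$
(f,w)\mapsto f_t-\int_0^tb(x_0+f_s+w_s)\,ds
$$

is continuous, because $b$ is bounded and continuous and Skorokhod convergence implies convergence at almost every time. At $(A^\delta,Z)$ its norm is at most $Kt\delta^{1-\alpha}$, so it vanishes almost surely at $(A,Z')$. Hence $(x_0+A+Z',Z')$ is a weak solution of (1).

This proves the theorem for symmetric $\mu$, and in particular Zhao's theorem. ∎

## 3. Removing symmetry

Without symmetry, we exchange long and short jumps on the same ray instead of exchanging $z$ and $-z$. Keep $e_i$, $\|\cdot\|$, $h$, $\eta$ and $c$ from the proof of the lemma.

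In the coordinates $u=\|z\|^{-\alpha}$ and $\omega=z/\|z\|$, scaling shows that $\mu$ is the product of Lebesgue measure $du$ on $(0,\infty)$ and a finite measure in $\omega$. The shift $u\mapsto u+1$ is the map

$$
Sz=(1+\|z\|^\alpha)^{-1/\alpha}z.
$$

It is a homeomorphism from $\mathbb R^d\setminus\{0\}$ onto the punctured open unit ball, and $\mu(SA)=\mu(A)$.

Along the ray through $e_i$, the vector $z-Sz$ is a positive multiple of $e_i$ whose norm varies continuously from $0$ to $\infty$. So this ray contains a point $p_i$ with $p_i-Sp_i=he_i$. Redefine $B_i$ as an open ball around $p_i$, small enough that $B_i$ and $SB_i$ are disjoint and bounded away from $0$, and that

$$
\|z-Sz-he_i\|<\eta\qquad\text{for }z\in B_i.
$$

Again $m=\min_i\mu(B_i)>0$.

For $x\ne0$, take $r$ and $i$ as before and put $F(x)=r(B_i\cup SB_i)$. Define

$$
J_xz=\begin{cases}rS(z/r),&z\in rB_i,\\ rS^{-1}(z/r),&z\in rSB_i,\end{cases}
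\qquad j_x(z)=z-J_xz.
$$

Then $J_x$ is a $\mu$-preserving involution of $F(x)$, and $j_x(J_xz)=-j_x(z)$. Moreover $\|j_x(z)-rhe_i\|<r\eta$ on $rB_i$. Thus (3), for some $a>0$, and (5) hold with $j_x(z)$ in place of $2z$. Integrating (5) over $rB_i$ gives (4) with the same replacement.

In (8), replace $2\Delta Z_s$ by $j_{D_{s-}}(\Delta Z_s)$, so that $\varphi_s=J_{D_{s-}}$ on $G(D_{s-})$. Steps 1–3 use only (3), (4) and the invariance of $\mu$ under $\varphi_s$, so they apply with $j_x(z)$ in place of $2z$. The existence proof did not use symmetry. This proves the theorem in general. ∎

## 4. Two remarks

Neither remark is needed for the theorem. They recover two further features of Zhao's argument.

**The constant under (H).** Zhao's proof chooses $\gamma\in(\alpha,\,2-1/\cos^2\theta)$ and yields an $\varepsilon_0$ depending only on $\alpha,\theta,\kappa$. This choice requires $\theta<\arccos\sqrt{1/(2-\alpha)}$. The arXiv statement of (H) prints the opposite inequality; our theorem covers both ranges.

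For symmetric $\mu$ and such a $\gamma$, our proof gives the same dependence, because the lemma then holds with the Euclidean norm. Indeed, put $q=(2-\gamma)\cos^2\theta-1>0$. By Taylor's formula there is $h=h(\gamma,\theta)\in(0,\frac12]$ such that

$$
|x+w|^\gamma+|x-w|^\gamma-2=\gamma\big(|w|^2-(2-\gamma)(x\cdot w)^2\big)+O(|w|^3)\le-\tfrac12\gamma q|w|^2
$$

whenever $|x|=1$, $|w|\le h$ and $\angle(x,w)\le\theta$. Take $F(x)=B(x)\cup(-B(x))$, where

$$
B(x)=\{z:\ \angle(x,z)\le\theta,\ \ h|x|/4\le|z|<h|x|/2\}.
$$

Then (3) holds with $a=h/4$. For $|x|=1$, (H) and scaling give

$$
\int_{B(x)}|z|^2\,\mu(dz)\ge(1-2^{\alpha-2})\,\kappa\,(h/2)^{2-\alpha}\ge\tfrac12\kappa\,(h/2)^{2-\alpha}.
$$

Taking $w=2z$ and rescaling proves (4), and we may take $\varepsilon_0=K=\frac12\gamma q\kappa(h/2)^{2-\alpha}$.

**The martingale problem.** Let $\mathcal L$ be the generator of $Z$, and let $X$ be a càdlàg solution, started at $x_0$, of the martingale problem for $\mathcal L+b\cdot\nabla$ on $C_b^2$. Put $Z'_t=X_t-x_0-\int_0^tb(X_s)\,ds$. Testing with $e^{i\xi\cdot x}$ and applying the product rule shows that $\exp(i\xi\cdot Z'_t-t\psi(\xi))$ is a martingale for every $\xi$. Thus $(X,Z')$ is a weak solution of (1), and the theorem also gives uniqueness for the martingale problem.

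## References

1. Z.-Q. Chen, X. Zhang and G. Zhao, *Supercritical SDEs driven by multiplicative stable-like Lévy processes*, Trans. Amer. Math. Soc. 374 (2021), 7621–7655.
2. C. Costantini and T. G. Kurtz, *Viscosity methods giving uniqueness for martingale problems*, Electron. J. Probab. 20 (2015).
3. A. Eberle, *Reflection couplings and contraction rates for diffusions*, Probab. Theory Related Fields 166 (2016), 851–886.
4. N. Ikeda and S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, 2nd ed., North-Holland, 1989.
5. A. Kulik and M. Scheutzow, *Well-posedness, stability, and sensitivities for stochastic delay equations: a generalized coupling approach*, arXiv:1808.06050.
6. Y. Li and G. Zhao, *On the Schauder estimates for non-local equations with drift: the supercritical case*, arXiv:2608.09051.
7. M. Liang, R. L. Schilling and J. Wang, *A unified approach to coupling SDEs driven by Lévy noise and some applications*, arXiv:1811.08477.
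8. H. Ishii and P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990), 26–78.
9. T. Lindvall and L. C. G. Rogers, *Coupling of multidimensional diffusions by reflection*, Ann. Probab. 14 (1986), 860–872.
10. D. Luo and J. Wang, *Refined basic couplings and Wasserstein-type distances for SDEs with Lévy noises*, arXiv:1604.07206.
11. H. Tanaka, M. Tsuchiya and S. Watanabe, *Perturbation of drift-type for Lévy processes*, J. Math. Kyoto Univ. 14 (1974), 73–92.
12. R. Tian and J. Wei, *SDEs with subcritical Lebesgue–Hölder drift and driven by $\alpha$-stable processes*, arXiv:2502.03712.
13. J. Wang, *$L^p$-Wasserstein distance for stochastic differential equations driven by Lévy processes*, arXiv:1603.05484.
14. G. Zhao, *Weak uniqueness for SDEs driven by supercritical stable processes with Hölder drifts*, Proc. Amer. Math. Soc. 147 (2019), 849–860; arXiv:1711.05005. Numbering refers to the arXiv version.
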